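\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{que}{Problem}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\def\re{\mathop{\rm Re}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\title{Integral equations, Stieltjes transforms and the diffraction loss of stable laser resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract.}
We consider the Fox--Li operator of a stable resonator with two equal strip or circular mirrors, Fresnel number $N$ and curvature parameter $g=\cos\chi\in(-1,1)$. Its diffraction loss $\delta$ is one minus the square of its spectral radius. In the confocal case $g=0$, the asymptotics of $\delta$ is a classical result of Fuchs and Slepian. We determine the exponential rate of $\delta$ for every $g$. With $X=2\pi N\sin\chi$,
\begin{equation*}
\lim_{N\to\infty}\frac1X\ln\frac1\delta=
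\begin{cases} q/(q-1), & \chi/\pi=p/q \text{ in lowest terms},\\ 1, & \chi/\pi \text{ irrational}.\end{cases}
\end{equation*}
The rate is therefore discontinuous at a dense set of curvatures. For rational $\chi/\pi$, and for almost every $\chi$, we obtain $\delta$ up to a power of $N$. The role of the prolate spheroidal functions is taken by a family of special functions defined by integral equations. Some open questions are listed at the end.

\section{Introduction}

Fox and Li \cite{FL1,FL2} described the modes of a laser cavity as the eigenfunctions of the operator that carries the field from one mirror to the other. For two equal strip mirrors this is
\begin{equation}\label{strip}
(Ff)(x)=\sqrt{\frac{c}{2\pi i}}\int_{-1}^1e^{ic(gx^2-2xy+gy^2)/2}f(y)\,dy,\qquad c=2\pi N,
\end{equation}
acting on $L_2(-1,1)$. Here $N$ is the Fresnel number, and $1-g$ is the distance between the mirrors divided by their radius of curvature. The resonator is called stable if $g=\cos\chi$ with $0<\chi<\pi$. For circular mirrors the interval is replaced by the unit disc.

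Separation of variables leads in both cases to the operators
\begin{equation}\label{radial}
(F_\alpha f)(r)=c\,e^{-i\pi(\alpha+1)/2}\int_0^1\sqrt{rt}\,J_\alpha(crt)\,e^{icg(r^2+t^2)/2}f(t)\,dt
\end{equation}
on $L_2(0,1)$. The strip operator is $F_{-1/2}\oplus F_{1/2}$, and the circular one is the direct sum of the $F_{|l|}$, $l\in\mathbb Z$. The \emph{diffraction loss}
\begin{equation*}
\delta_\alpha=1-\max\{|\lambda|^2:\lambda\in\operatorname{spec}F_\alpha\}
\end{equation*}
is the fraction of power that the best confined mode loses in one transit. The problem is to find its behavior as $N\to\infty$. The natural large parameter is
\begin{equation*}
X=c\sin\chi=2\pi N\sqrt{1-g^2}.
\end{equation*}

For the confocal resonator $g=0$, the operator $F_\alpha$ commutes with a differential operator and its eigenfunctions are prolate spheroidal functions. Fuchs \cite{Fuchs} and Slepian \cite{Slepian} found the asymptotics of the eigenvalues; for instance, $\delta_{-1/2}\sim4\sqrt{\pi X}\,e^{-2X}$. For $g\ne0$ the operator is not normal, and the very existence of nonzero eigenvalues is a theorem \cite{NM}. See \cite{BBIN} for the mathematical literature on operators of this type.

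\begin{rem}\label{rem1}
The singular values of $F_\alpha$ do not depend on $g$, since $g$ enters only through unimodular factors. The norm therefore gives only $\delta_\alpha\ge e^{-2c+o(c)}$. We know of no earlier rigorous result on the rate of $\delta_\alpha$ for $g\neq0$ that goes beyond this bound.
\end{rem}

Two rules are used in optics. Boyd, Gordon and Kogelnik \cite{BG,BK} proposed that the loss equals that of a confocal resonator with the same ratio of mirror size to spot size. This gives $\delta\approx e^{-2X}$. The clipping approximation takes the power of the Gaussian beam that misses the mirror, which gives $\delta\approx e^{-X}$. Numerical and formal studies can be found in \cite{FL2,Li,Vainshtein}. The sensitivity of the loss to coupling between transverse modes is also well documented \cite{Benedikter,Kleckner}, and finite-mirror effects remain under study \cite{recent}.

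Our purpose is to prove that
\begin{equation}\label{rate}
\delta_\alpha=e^{-\kappa X+o(X)},\qquad
\kappa=\kappa(\chi)=\begin{cases} q/(q-1), & \chi/\pi=p/q \text{ in lowest terms},\\ 1, & \chi/\pi\notin\mathbb Q.\end{cases}
\end{equation}
Thus the first rule gives the correct rate only for $g=0$, and the second exactly when $\chi/\pi$ is irrational. For example, $\kappa=3/2$ at $g=\pm1/2$ and $\kappa=4/3$ at $g=\pm1/\sqrt2$.

When $q\ge3$ we know of no classical functions that could replace the prolate ones. Wong and Zhao \cite{WZ} met such an obstacle in a model Riemann--Hilbert problem for Freud weights. They defined the missing functions by linear integral equations, proved solvability by compactness and a vanishing lemma, and obtained further properties by continuing Stieltjes transforms analytically. Our equations and transforms are different from theirs, but the three steps are the same.

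The integral equations are derived in Section \ref{s2} and solved in Section \ref{s3}. In Section \ref{s4} a transformation of Stieltjes transforms produces the factor $q/(q-1)$. Section \ref{s5} passes to the spectrum and ends with the main result, Theorem \ref{main}.

\section{Integral equations and the resonator}\label{s2}

Throughout, $\alpha\ge-1/2$ and $X\ge2$, and $\|\cdot\|$ is the norm of $L_2(0,\infty)$. Constants $C$ may depend on $\alpha$, $\chi$, $q$ and the mode number $n$, but not on $X$. The Laguerre functions
\begin{equation*}
\ell_k(x)=\gamma_k^{-1}x^{\alpha/2}e^{-x/2}L_k^{(\alpha)}(x),\qquad\gamma_k^2=\Gamma(k+\alpha+1)/k!,\qquad k\ge0,
\end{equation*}
form an orthonormal basis. Put $w=e^{-2i\chi}$, and define a unitary operator $U$ by $U\ell_k=w^k\ell_k$. The Hille--Hardy formula \cite[(18.18.27)]{nist}, continued to the unit circle, gives its kernel
\begin{equation}\label{kernel}
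U_1(x,y)=\frac{e^{i(\alpha+1)(\chi-\pi/2)}}{2\sin\chi}\,e^{\frac i2(x+y)\cot\chi}J_\alpha\Big(\frac{\sqrt{xy}}{\sin\chi}\Big).
\end{equation}
If $w^j\ne1$, the kernel $U_j$ of $U^j$ is obtained on replacing $\chi$ by $j\chi$ reduced modulo $\pi$.

Let $P$ be multiplication by the indicator of $(0,X)$, and let $Q=I-P$. The substitution $x=Xr^2$ shows that $F_\alpha$ is unitarily equivalent to $e^{-i\chi(\alpha+1)}K$, where
\begin{equation*}
K=PUP\quad\text{on }L_2(0,X).
\end{equation*}
We identify $L_2(0,X)$ with the range of $P$.

Suppose now that $\chi/\pi=p/q$ in lowest terms, so that $w$ is a primitive $q$th root of unity and $q\ge2$. Write
\begin{equation*}
\rho=\frac{q-1}q,\qquad \Pi_n=\frac1q\sum_{j=0}^{q-1}w^{-jn}U^j,\qquad0\le n<q.
\end{equation*}
Then $\Pi_n$ is the orthogonal projection onto the span of the $\ell_k$ with $k\equiv n\pmod q$. This span is the eigenspace of $U$ for $w^n$. We look in it for a function with little mass beyond $X$. Minimizing $\|Q\phi\|$ with $\langle\phi,\ell_n\rangle$ prescribed leads, after normalization, to the model problem
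\begin{equation}\label{model}
\Pi_n\phi=\phi,\qquad\Pi_nQ\phi=\ell_n.
\end{equation}
We have
\begin{equation}\label{Tn}
P\Pi_nP=\frac1qP+\rho T_n,\qquad T_n=\frac1{q-1}\sum_{j=1}^{q-1}w^{-jn}PU^jP.
\end{equation}
A solution of \eqref{model} satisfies $\phi=\ell_n+\Pi_nP\phi$. Hence $u=\rho P\phi$ solves $u=P\ell_n+T_nu$, that is,
\begin{equation}\label{ie}
u(x)=\ell_n(x)+\frac1{q-1}\sum_{j=1}^{q-1}w^{-jn}\int_0^XU_j(x,y)u(y)\,dy,\qquad0<x<X.
\end{equation}
For $q=2$ these are two equations with the kernels $\pm\frac12J_\alpha(\sqrt{xy})$.

Conversely, let $u_n\in L_2(0,X)$ solve \eqref{ie}, and put $\phi_n=\ell_n+\rho^{-1}\Pi_nu_n$. By \eqref{Tn},
\begin{equation*}
P\phi_n=P\ell_n+T_nu_n+\frac{u_n}{q-1}=\frac{u_n}\rho,
\end{equation*}
so that $\Pi_nQ\phi_n=\phi_n-\rho^{-1}\Pi_nu_n=\ell_n$. It follows that
$\|Q\phi_n\|^2=\langle\Pi_nQ\phi_n,\phi_n\rangle=\langle\ell_n,\phi_n\rangle\le\|\phi_n\|$.
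We have proved the following.

\begin{thm}\label{t1}
If $u_n\in L_2(0,X)$ solves \eqref{ie}, then $\phi_n=\ell_n+\rho^{-1}\Pi_nu_n$ solves \eqref{model}, and
\begin{equation}\label{ratio}
\frac{\|Q\phi_n\|}{\|\phi_n\|}\le\frac1{\|Q\phi_n\|}.
\end{equation}
\end{thm}

\section{Unique solvability of the integral equations}\label{s3}

The operator $T_n$ is not small. In fact, Theorem \ref{t3} implies that it has an eigenvalue exponentially close to $1$. We therefore use the Fredholm alternative, as in \cite{WZ}.

\begin{lem}\label{l1}
If $w^j\ne1$, then $PU^jP$ is a Hilbert--Schmidt operator, with $\|PU^jP\|_{HS}^2\le CX$.
\end{lem}

\noindent{\bf Proof.}
For $\alpha\ge-1/2$ we have $J_\alpha(t)^2\le C/t$ on $(0,\infty)$. Hence $|U_j(x,y)|^2\le C(xy)^{-1/2}$, and we integrate over $(0,X)^2$.\hfill\qed

\begin{lem}\label{l2}
If $u\in L_2(0,X)$ and $u=T_nu$, then $u=0$.
\end{lem}

\noindent{\bf Proof.}
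By \eqref{Tn},
\begin{equation*}
\|\Pi_nu\|^2=\langle P\Pi_nPu,u\rangle=(q^{-1}+\rho)\|u\|^2=\|u\|^2.
\end{equation*}
So $u$ lies in the range of $\Pi_n$, and $Uu=w^nu$ vanishes for $x>X$. Since $u$ has bounded support, \eqref{kernel} shows that $x^{-\alpha/2}(Uu)(x)$ is an entire function of $x$. It is therefore identically zero.\hfill\qed\medskip

The two lemmas together give the existence of our special functions.

\begin{thm}\label{t2}
For $0\le n<q$, equation \eqref{ie} has exactly one solution $u_n\in L_2(0,X)$.\hfill\qed
\end{thm}

\section{Stieltjes transforms and the concentration of $\phi_n$}\label{s4}

For $|z|<1$ put
\begin{equation*}
s=s(z)=\frac12\,\frac{1+z}{1-z},\qquad\Theta_Y(z)=e^{-Ys}\quad(Y>0).
\end{equation*}
The generating function of the Laguerre polynomials gives, for $f\in L_2(0,\infty)$,
\begin{equation}\label{tilde}
\tilde f(z):=\sum_{k\ge0}\gamma_k\langle f,\ell_k\rangle z^k=(1-z)^{-\alpha-1}\int_0^\infty f(x)\,x^{\alpha/2}e^{-xs}\,dx.
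\end{equation}
So the vanishing of $f$ on $(0,X)$ is expressed by a factor $\Theta_X$ in $\tilde f$. To combine this with the vanishing of Taylor coefficients, we use
\begin{equation*}
M\psi(\sigma)=\int_0^1\psi(r)r^{\sigma-1}dr,\qquad\psi(z)=\sum_{k\ge0}a_kz^k.
\end{equation*}
This is the Stieltjes transform $\sum a_k/(k+\sigma)$ of the coefficients whenever that series converges absolutely.

We say that a function $H$ \emph{has decay $Y$} if
\begin{equation*}
\limsup_{\sigma\to+\infty}\sigma^{-1/2}\ln|H(\sigma)|\le-2\sqrt Y.
\end{equation*}
Since $s(e^{-t})=\frac12\coth\frac t2\ge1/t$ and $Y/t+\sigma t\ge2\sqrt{Y\sigma}$, we see that
\begin{equation}\label{direct}
M\psi\text{ has decay }Y\quad\text{if}\quad\psi(r)=O(s^be^{-Ys})\text{ on }[0,1)\text{ for some }b.
\end{equation}

For the converse we use the following form of the Phragm\'en--Lindel\"of principle (cf.\ \cite{Boas}). If $h$ is bounded and analytic in $\re\tau>0$, and $\limsup_{\tau\to+\infty}\tau^{-1}\ln|h(\tau)|\le-Y$, then $|h(\tau)|\le\|h\|_\infty e^{-Y\re\tau}$.

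\begin{lem}\label{l3}
Let $H$ be meromorphic in $\mathbb C$, with at most simple poles at $0,-1,-2,\dots$ and no others. Let $b_k$ be its residue at $-k$. Suppose that $H$ has decay $Y$, and that for some $d\ge2$
\begin{equation}\label{Hbound}
|H(\sigma)|\le A(1+|\sigma|)^{-d}\quad\text{whenever }|\sigma+k|\ge\tfrac14\text{ for all }k\ge0.
\end{equation}
Then $|b_k|\le C_dA(1+k)^{-d}$, and $h(z)=\sum b_kz^k$ satisfies $|h(z)|\le C_dA|\Theta_Y(z)|$ for $|z|<1$.
\end{lem}

\noindent{\bf Proof.}
The bound on $b_k$ is Cauchy's estimate, and it gives $\|h\|_\infty\le C_dA$. By Liouville's theorem, $H(\sigma)=\sum b_k/(k+\sigma)$.

The function $H(\tau^2)$ is bounded for $\re\tau\ge1$, because $|\tau^2+k|\ge1$ there. By Phragm\'en--Lindel\"of it is $O(e^{-2\sqrt Y\re\tau})$ in that half-plane. For $t>0$ and $\tau_0\ge1$, termwise integration gives
\begin{equation*}
h(e^{-t})=\frac1{\pi i}\int_{\re\tau=\tau_0}H(\tau^2)\,e^{t\tau^2}\,\tau\,d\tau.
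\end{equation*}
Taking $\tau_0=\sqrt Y/t$, we get $h(e^{-t})=O(t^{-3/2}e^{-Y/t})$ as $t\to0^+$. Since $s(e^{-t})=1/t+O(t)$, a second application of Phragm\'en--Lindel\"of, in the variable $s$, yields $|h|\le\|h\|_\infty|\Theta_Y|$.\hfill\qed\medskip

We shall multiply Stieltjes transforms by quotients of gamma functions so as to move their poles. Multipliers of this kind are classical in uniqueness theorems of M\"untz and Carlson type \cite{Boas}. Fix an integer $q\ge2$, and put
\begin{equation*}
\rho=\frac{q-1}q,\qquad\vartheta=q^{1/q}\rho^{-\rho},\qquad
\Omega=\Big\{\sigma:\ \operatorname{dist}\Big(\sigma,\frac{\mathbb Z}{q-1}\Big)\ge\frac1{3q}\Big\}.
\end{equation*}
The complement of $\Omega$ consists of disjoint discs of radius less than $1/4$. All poles of the factors $\Gamma(a\sigma+b)$ used below are centres of these discs. For such factors, Stirling's formula and the reflection formula give
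\begin{equation}\label{stirling}
|\Gamma(a\sigma+b)|\asymp|\sigma|^{b-1/2}\,\big|(a\sigma/e)^{a\sigma}\big|,\qquad\sigma\in\Omega.
\end{equation}
The same estimate holds for all large positive $\sigma$. By the maximum principle, a bound on $\Omega$ extends to those discs that contain no pole. It will therefore be enough to verify \eqref{Hbound} on $\Omega$.

\begin{thm}\label{t3}
Let $\chi/\pi=p/q$ in lowest terms and $0\le n<q$. Then
\begin{equation*}
\|Q\phi_n\|^2\le CX^Ce^{-qX/(q-1)}\,\|\phi_n\|^2.
\end{equation*}
\end{thm}

\noindent{\bf Proof.}
Let $f=Q\phi_n/\|Q\phi_n\|$ and $\psi=\tilde f=\sum a_kz^k$. By \eqref{model},
\begin{equation}\label{zeros}
a_n=\gamma_n/\|Q\phi_n\|,\qquad a_{n+qk}=0\quad(k\ge1).
\end{equation}
In view of \eqref{ratio}, it suffices to prove $|a_n|\le CX^Ce^{-X/(2\rho)}$.

We have $|a_k|\le\gamma_k\le C(1+k)^{|\alpha|}$. Since $f$ vanishes on $(0,X)$, \eqref{tilde} and the Cauchy--Schwarz inequality give
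\begin{equation*}
|\psi(r)|\le CX^{|\alpha|/2}s^{\alpha+1}e^{-Xs}\le C,\qquad0\le r<1.
\end{equation*}
So $M\psi$ has decay $X$, by \eqref{direct}. For any $r_0\in(0,1)$, the formula
\begin{equation*}
M\psi(\sigma)=\sum_{k\ge0}\frac{a_kr_0^{k+\sigma}}{k+\sigma}+\int_{r_0}^1\psi(r)r^{\sigma-1}dr
\end{equation*}
continues $M\psi$ to the plane, with residue $a_k$ at $-k$. The choice $r_0=e^{-1/(1+|\sigma|)}$ shows that $|M\psi(\sigma)|\le C(1+|\sigma|)^{|\alpha|+1}$ on $\Omega$.

Fix an integer $m\ge n+|\alpha|+4$, and define
\begin{equation}\label{Hmu}
H(\mu)=\frac{M\psi(\sigma)}{\Gamma(\sigma)}\;\Gamma\Big(1+\frac{\sigma+n}q\Big)\,\vartheta^{\sigma}\,\Gamma(\mu),\qquad\mu=\rho(\sigma+n)-m.
\end{equation}
The function $M\psi/\Gamma$ is entire, and takes the value $(-1)^kk!\,a_k$ at $-k$. By \eqref{zeros}, its zeros cancel the poles of the second factor. Hence $H(\mu)/\Gamma(\mu)$ is entire. The residue of $H$ at $\mu=-m$, which corresponds to $\sigma=-n$, is
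\begin{equation*}
b_m=(-1)^{m+n}\,\frac{n!}{m!}\,\vartheta^{-n}a_n.
\end{equation*}
By \eqref{stirling} and the choice of $\vartheta$, the function that multiplies $M\psi$ in \eqref{Hmu} has modulus $\asymp|\sigma|^{n-m+1/2}$. So $H$ satisfies \eqref{Hbound} in the variable $\mu$, with $d=2$ and $A=C$. Moreover, since $\mu\sim\rho\sigma$, the function $H$ has decay $X/\rho$.

Lemma \ref{l3} now gives $|\sum b_kz^k|\le C|\Theta_{X/\rho}(z)|$. On the circle $|z|=1/X$ we have $\re s\ge\frac12-\frac1X$. Cauchy's estimate on that circle yields $|b_m|\le CX^me^{-X/(2\rho)}$.\hfill\qed\medskip

For the lower bounds we run the transformation \eqref{Hmu} backwards. Here $q$ need not be related to $\chi$.

\begin{lem}\label{l4}
Let $q\ge2$. Let $\Lambda$ be a set of nonnegative integers that contains $0$ and whose elements differ by at least $q$. Then there is a function $\psi=\sum a_kz^k$ with $|\psi|\le C|\Theta_X|$ in the unit disc and
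\begin{equation*}
a_0\ge C^{-1}X^{-10}e^{-X/(2\rho)},\qquad a_k=0\quad(k\in\Lambda\setminus\{0\}),\qquad\sum_{k\ge0}(1+k)|a_k|\le C.
\end{equation*}
The constant $C$ depends only on $q$.
\end{lem}

\noindent{\bf Proof.}
For $j\ge1$, let $\nu_j$ be the element of $\Lambda$ in $[qj,qj+q)$ if there is one, and let $\nu_j=qj$ otherwise. Every nonzero element of $\Lambda$ is some $\nu_j$. Put
\begin{equation*}
Z(\sigma)=\prod_{j\ge1}\frac{1+\sigma/\nu_j}{1+\sigma/(qj)}.
\end{equation*}
With $y=\sigma/q$, the $j$th factor differs from $1$ by at most $|y|/(j|j+y|)$. This is at most $2/j$ for $j\le|y|/2$, at most $2/|j+y|$ for $|y|/2<j\le2|y|$, and at most $2|y|/j^2$ for $j>2|y|$. On $\Omega$ the sum over $j$ is thus at most $6\ln(2+|y|)+C$, so that $|Z(\sigma)|\le C(1+|\sigma|)^6$. For $\sigma\ge0$ we have $0<Z\le1$.

Let $G=M\Theta_{X/\rho}$. The Taylor coefficients of $\Theta_{X/\rho}$ have $\ell_2$-norm at most $1$. Hence $G$ is given by an absolutely convergent Stieltjes series, $G/\Gamma$ is entire, and $|G(\rho\sigma+10)|\le C$ on $\Omega$. Define
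\begin{equation*}
H(\sigma)=\frac{G(\rho\sigma+10)}{\Gamma(\rho\sigma+10)}\cdot\frac{Z(\sigma)}{\Gamma(1+\sigma/q)}\cdot\vartheta^{-\sigma}\,\Gamma(\sigma).
\end{equation*}
The first two factors are entire, and the second vanishes at each $-\nu_j$. By \eqref{stirling}, $|H(\sigma)|\le C|\sigma|^{-21/2}(1+|\sigma|)^6$ on $\Omega$, so \eqref{Hbound} holds with $d=4$. By \eqref{direct}, $G$ has decay $X/\rho$, and therefore $H$ has decay $X$.

Let $a_k$ be the residue of $H$ at $-k$. Lemma \ref{l3} gives all the assertions except the one about $a_0$. For $0\le r\le1/X$ we have $s\le\frac12+\frac2X$, and so
\begin{equation*}
a_0=\frac{G(10)}{9!}\ge\frac1{9!}\int_0^{1/X}\Theta_{X/\rho}(r)\,r^9dr\ge C^{-1}X^{-10}e^{-X/(2\rho)}.
\end{equation*}
This completes the proof.\hfill\qed

\section{Asymptotic behavior of the loss}\label{s5}

In this section $\chi\in(0,\pi)$ is arbitrary. Since $K$ is not normal, an approximate eigenfunction does not by itself give an eigenvalue. What helps is the positivity of $\re(I-tK)^{-1}$. The way we use it is modelled on the resolvent bound of Davies and Simon \cite{DS} for finite-dimensional contractions.

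\begin{lem}\label{l5}
There is a constant $C_0$ with the following property. If $U\phi=w^n\phi$, $\|\phi\|=1$, $\|Q\phi\|\le\varepsilon$ and $0<\varepsilon^2\le1/(C_0X)$, then $K$ has an eigenvalue $\lambda$ with $|\lambda-w^n|\le C_0X\varepsilon^2$.
\end{lem}

\noindent{\bf Proof.}
After multiplying $U$ and $K$ by $w^{-n}$, we may assume $U\phi=\phi$. We may also assume $\varepsilon<1/4$. Put $t=1-16\varepsilon^2$, $f=P\phi$ and $y=(I-tK)^{-1}f$.

From $f-Kf=PUQ\phi$ we get $f=(1-t)y+y'$, where $y'\in L_2(0,X)$ solves
\begin{equation*}
y'=tPU(y'+Q\phi).
\end{equation*}
As $y'\perp Q\phi$, we have $\|y'\|^2\le t^2(\|y'\|^2+\varepsilon^2)$, and hence $\|y'\|\le1/4$. Since $\|f\|\ge3/4$, it follows that $\|y\|\ge1/(2(1-t))$. Now
\begin{equation}\label{positive}
2\re\langle y,f\rangle=\|f\|^2+\|y\|^2-t^2\|Ky\|^2\ge(1-t)\|y\|^2\ge\frac1{64\varepsilon^2}.
\end{equation}
The identity in \eqref{positive} holds for any $f$, and shows that $\re(I-tK)^{-1}\ge\frac12$.

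Consider the trace class operators
\begin{equation*}
R(K)=(I-tK)^{-1}-I-tK=t^2K^2(I-tK)^{-1},\qquad B=\re R(K).
\end{equation*}
We have $B\ge-3/2$ and $\langle Bf,f\rangle\ge1/(128\varepsilon^2)-2$.

Next we bound the negative part $B_-$. Let $L=\|K\|_{HS}^2$. By the singular value decomposition, $K=K_1+K_2$, where $K_1$ has rank at most $4L$, $\|K_2\|\le1/2$ and $\|K_2\|_{HS}^2\le L$. Then $R(K_2)$ has trace norm at most $2L$, and $B-\re R(K_2)$ has rank at most $16L$. Intersect the negative spectral subspace of $B$ with the kernel of $B-\re R(K_2)$. The trace of $-B$ over the intersection is at most $2L$, and the intersection has codimension at most $16L$ in that subspace. Therefore $\tr B_-\le2L+\frac32\cdot16L=26L$.

Let $\lambda_j$ be the nonzero eigenvalues of $K$, and let $d=\inf_j|1-t\lambda_j|$. Lidskii's theorem and Weyl's inequality $\sum|\lambda_j|^2\le L$ (see \cite{Simon}) give
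\begin{equation*}
\tr B=\re\sum_j\frac{t^2\lambda_j^2}{1-t\lambda_j}\le\frac Ld.
\end{equation*}
Since $\langle Bf,f\rangle\le\tr B+\tr B_-$, we arrive at
\begin{equation*}
\frac1{128\varepsilon^2}\le2+26L+\frac Ld.
\end{equation*}
By Lemma \ref{l1}, $L\le CX$. If $C_0$ is large, this forces $d\le CX\varepsilon^2$. Finally, $|1-\lambda_j|\le|1-t\lambda_j|+16\varepsilon^2$.\hfill\qed\medskip

The lower bound rests on an approximate B\'ezout identity for the rotations of $\Theta_X$. The passage from such an identity to an operator inequality is familiar from the Toeplitz corona theorem; see \cite{Nikolski}.

\begin{lem}\label{l6}
Let $\psi=\sum a_kz^k$ be such that $\psi/\Theta_X$ is bounded in the unit disc and $A=\sum(1+k)|a_k|<\infty$. Let $V(x)=\sum_{j=0}^Jv_jx^j$, where $J\ge1$, $v_j\ge0$ and $\sum v_j=1$. If $a_0\ne0$ and
\begin{equation}\label{E}
E:=\sum_{k\ge1}(1+k)\,|a_k|\,|V(w^{-k})|\le\frac{|a_0|}2,
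\end{equation}
then $\delta_\alpha\ge|a_0|^2/(2AJ)^2$ for every $\alpha\ge-1/2$.
\end{lem}

\noindent{\bf Proof.}
Define $S\ell_k=(\gamma_k/\gamma_{k+1})\ell_{k+1}$, so that $\widetilde{Sf}=z\tilde f$ and $U^{-1}SU=w^{-1}S$. Since $\gamma_k^2/\gamma_{k+1}^2=(k+1)/(k+1+\alpha)$, we have
\begin{equation*}
\|S^k\|^2\le\prod_{i=1}^k\frac i{i-1/2}\le(1+k)^2.
\end{equation*}
Thus $\|\psi(S)\|\le A$. By \eqref{tilde}, the Laplace transform of $x^{\alpha/2}\psi(S)f$ is $\psi$ times that of $x^{\alpha/2}f$. It is therefore $O(e^{-X\re s})$ in $\re s\ge1$, and by the Paley--Wiener theorem $\psi(S)f$ vanishes on $(0,X)$. Hence $\psi(S)^*P=0$.

Let $Kf=\lambda f$ with $f=Pf$ and $\|f\|=1$. Then $Uf=\lambda f+b$, where $b=QUf$ and $\|b\|^2=1-|\lambda|^2$. By iteration, $\|QU^jf\|\le j\|b\|$. Consequently
\begin{equation*}
\|\psi(w^{-j}S)^*f\|=\|\psi(S)^*U^jf\|=\|\psi(S)^*QU^jf\|\le Aj\|b\|.
\end{equation*}
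On the other hand,
\begin{equation*}
\sum_{j=0}^Jv_j\,\psi(w^{-j}S)=a_0I+\sum_{k\ge1}a_kV(w^{-k})S^k,
\end{equation*}
and the last sum has norm at most $E$. So $|a_0|/2\le AJ\|b\|$. If $K$ has no nonzero eigenvalue, then $\delta_\alpha=1$ and there is nothing to prove.\hfill\qed\medskip

We now estimate the loss for large $X$, distinguishing three cases.\medskip

{\bf Case} (i) $\chi/\pi=p/q$. Theorem \ref{t3} and Lemma \ref{l5} give an eigenvalue of $K$ within $X^Ce^{-X/\rho}$ of each $w^n$. In particular, $\delta_\alpha\le X^Ce^{-X/\rho}$.

For the lower bound, take $\psi$ from Lemma \ref{l4} with $\Lambda=\{0,q,2q,\dots\}$, and let $V(x)=(1+x+\dots+x^{q-1})/q$. For each $k\ge1$, either $a_k$ or $V(w^{-k})$ vanishes. So $E=0$, and Lemma \ref{l6} gives $\delta_\alpha\ge C^{-1}X^{-20}e^{-X/\rho}$.\medskip

{\bf Case} (ii) $\chi/\pi$ irrational. We have $\|Q\ell_n\|^2\le CX^Ce^{-X}$. Lemma \ref{l5} with $\phi=\ell_n$ gives an eigenvalue within $X^Ce^{-X}$ of $w^n$, and $\delta_\alpha\le X^Ce^{-X}$.

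For the lower bound, fix any $q\ge2$ and put
\begin{equation*}
\eta_0=\frac13\min_{1\le j<q}|\sin j\chi|>0,\qquad\Lambda=\{k\ge0:|\sin k\chi|\le\eta_0\}.
\end{equation*}
If $k,k'\in\Lambda$, then $|\sin(k-k')\chi|\le2\eta_0$. So distinct elements of $\Lambda$ differ by at least $q$. Take $\psi$ from Lemma \ref{l4}, and let $V(x)=((1+x)/2)^J$ with $J=\lceil X^2\rceil$. Then
\begin{equation}\label{cos}
|V(w^{-k})|=|\cos k\chi|^J\le\exp\big(-\tfrac12J\sin^2k\chi\big).
\end{equation}
Hence $E\le Ce^{-\eta_0^2X^2/2}$, and \eqref{E} holds for large $X$. Lemma \ref{l6} gives $\delta_\alpha\ge C^{-1}X^{-24}e^{-qX/(q-1)}$. As $q$ is arbitrary, $\delta_\alpha\ge e^{-X+o(X)}$.\medskip

{\bf Case} (iii) $\eta:=\min_{1\le k\le X^9}|\sin k\chi|>0$. Here we give a quantitative bound, with absolute constants. Take
\begin{equation*}
\psi(z)=\Theta_X(z)\exp\big(-(1-z)^{-1/2}\big),\qquad a_0=e^{-X/2-1}.
\end{equation*}
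Then $|\psi|\le|\Theta_X|$ in the disc. To estimate $a_k$, consider $z=e^{\beta+iy}$ with $0<|y|\le\pi$ and $0\le\beta\le\theta|y|^{3/2}/X$, where $\theta>0$ is a small absolute constant. In this region $|1-z|\asymp|y|$, $|\arg(1-z)|\le2\pi/3$, and
\begin{equation*}
X\re s=X\,\frac{1-|z|^2}{2|1-z|^2}\ge-C\theta|y|^{-1/2}.
\end{equation*}
So $|\psi(z)|\le\exp(-|y|^{-1/2}/C)$ there, provided $\theta$ is small enough. We may thus move the contour in Cauchy's formula to the outer boundary of the region, where $|z|^{-k}=\exp(-\theta k|y|^{3/2}/X)$. Treating $|y|\le(X/k)^{1/2}$ and $|y|>(X/k)^{1/2}$ separately, we obtain
\begin{equation*}
|a_k|\le C\exp\big(-(k/X)^{1/4}/C\big).
\end{equation*}
Hence $A\le CX^2$, and the terms with $k>X^9$ contribute at most $Ce^{-X^2/C}$ to $E$. Take $V$ as in Case (ii), with $J=\lceil X^2/\eta^2\rceil$. By \eqref{cos}, the remaining terms contribute at most $Ae^{-X^2/2}$. So \eqref{E} holds for large $X$, and
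\begin{equation}\label{uniform}
\delta_\alpha\ge C^{-1}\,\eta^4X^{-8}e^{-X}.
\end{equation}

None of the three lower bounds depends on $\alpha$, so they also hold for direct sums of the $F_\alpha$. Collecting the cases, we obtain our main result.

\begin{thm}\label{main}
Let $0<\chi<\pi$, $g=\cos\chi$ and $X=2\pi N\sin\chi$. Let $\delta$ be the loss of the strip resonator, of the circular resonator, or of any $F_\alpha$ with $\alpha\ge-1/2$. The following statements hold for all large $N$.
\begin{description}
\item[(a)] If $\chi/\pi=p/q$ in lowest terms, then
\begin{equation*}
X^{-C}e^{-qX/(q-1)}\le\delta\le X^Ce^{-qX/(q-1)}.
\end{equation*}
\item[(b)] If $\chi/\pi$ is irrational, then $e^{-X+o(X)}\le\delta\le X^Ce^{-X}$. If in addition $\inf_{k\ge1}k^\tau|\sin k\chi|>0$ for some $\tau$, which is true for almost every $\chi$, then
\begin{equation*}
X^{-C}e^{-X}\le\delta\le X^Ce^{-X}.
\end{equation*}
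\item[(c)] For each fixed $n\ge0$, the operator $F_\alpha$ has an eigenvalue $\lambda$ with
\begin{equation*}
|\lambda-e^{-i\chi(2n+\alpha+1)}|\le X^Ce^{-\kappa X},\qquad1-|\lambda|^2=e^{-\kappa X+o(X)},
\end{equation*}
where $\kappa$ is given by \eqref{rate}.\hfill\qed
\end{description}
\end{thm}

\section{Discussion}

The rate $\kappa(\chi)$ is continuous at the irrational values of $\chi/\pi$ and has an isolated peak at each rational value. At a rational value, the Laguerre modes that share an eigenvalue of $U$ combine into the function $\phi_n$, whose tail is exponentially smaller than that of any one fixed mode.

This cancellation cannot be improved. Let $\psi$ be as in Case (i), and let $\phi=\Pi_n\phi$. Then $\Pi_n\psi(S)\Pi_n=a_0\Pi_n$, and so
\begin{equation*}
a_0\|\phi\|^2=\langle\psi(S)\phi,\phi\rangle=\langle\psi(S)\phi,Q\phi\rangle\le A\|\phi\|\,\|Q\phi\|.
\end{equation*}
Hence every Laguerre series with indices in one residue class modulo $q$ satisfies
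\begin{equation*}
\int_X^\infty|\phi|^2dx\ge C^{-1}X^{-20}e^{-qX/(q-1)}\int_0^\infty|\phi|^2dx.
\end{equation*}
By Theorem \ref{t3}, the exponent in this uncertainty principle is sharp.

We have not determined the algebraic factors in Theorem \ref{main}, and the following questions remain.

\begin{que}
Find an asymptotic equivalent of $\delta_\alpha$, extending the formulas of Fuchs and Slepian.
\begin{description}
\item[(i)] For rational $\chi/\pi$, a first step would be the asymptotics of the functions $u_n$ near $x=X$.
\item[(ii)] For $\chi$ as in the second part of Theorem \ref{main}(b), first-order perturbation theory suggests $\delta_\alpha\sim2\int_X^\infty\ell_0^2\,dx$. We have no proof of this.
\end{description}
\end{que}

By \eqref{uniform}, the loss can fall below $e^{-(1+\epsilon)X}$ only if $\chi/\pi$ is exponentially close to a fraction with denominator at most $X^9$. The dips in the loss are therefore exponentially narrow.

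\begin{que}
Determine the rate of $\delta_\alpha$ when $|\chi-\pi p/q|=e^{-tX}$ with $t>0$ fixed. Determine also the rate at rational $\chi/\pi$ for two mirrors of different sizes.
\end{que}

\end{document}
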